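\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N_{f_0}}
\newcommand{\W}{\mathbb W}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathbb X}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Sharp BvM theorems for the Schr\"odinger equation]{Sharp Bernstein--von Mises theorems for the Schr\"odinger inverse problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
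A potential $f>0$ is to be recovered from the solution of $\Delta u/2-fu=0$ on a smooth bounded domain $\cO\subset\R^d$, observed in Gaussian white noise. For a uniform wavelet prior of regularity $s>\max(2+d/2,d)$, Nickl proved a Bernstein--von Mises theorem in the dual of $C^\alpha_K(\cO)$, with $K$ compact and $\alpha>2+3d/2$. He asked whether some prior attains the optimal range $\alpha>2+d/2$. We show that the same prior does, on the whole domain and for every $s>d/2$. So do series priors with Gaussian, Laplace or heavy-tailed coefficients and Whittle--Mat\'ern priors, without any rescaling. For the uniform prior the threshold $d/2$ is sharp: if $s<d/2$, the theorem fails even for a constant potential and a single smooth linear functional.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

One reason for using Bayesian methods in inverse problems is that the posterior distribution comes with error bars. Bernstein--von Mises theorems justify these error bars when the data are generated by a fixed parameter and the noise is small. In infinite dimensions such theorems fail in $L^2$ \cite{F99}, but Castillo and Nickl \cite{CN13,CN14} showed that they can hold in norms weak enough for the efficient Gaussian limit to exist.

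Nickl \cite{N20} carried this programme over to a non-linear PDE problem, the recovery of the potential $f$ in the Schr\"odinger equation. His prior for $\log f$ is a wavelet series with uniform coefficients and integer regularity $s>\max(2+d/2,d)$. He identified the Gaussian limit and showed that it is tight on $(C^\alpha_K(\cO))^*$ exactly when $\alpha>2+d/2$. He proved convergence of the posterior for $\alpha>2+3d/2$, remarked that this restriction appears necessary for his prior, and asked whether other priors reach $2+d/2$. He also posed the problem of treating unbounded coefficients.

The closest later result is due to Monard, Nickl and Paternain \cite{MNP21}. In a random design regression model they treat single smooth functionals of a smooth potential. Their Whittle--Mat\'ern prior is shrunk by a power of the sample size and is very regular ($s>9$ if $d=2$, in our notation). Function space limits under Gaussian priors are known in other models, including linear inverse problems \cite{GK20}, evolution equations \cite{N24} and probabilistic PDE solvers \cite{GW26}. Koers, Szab\'o and van der Vaart \cite{KSV24} obtain contraction rates and coverage by placing the prior on $\Delta u$, and leave the Bernstein--von Mises property open. To our knowledge the exponent $2+3d/2$ has not been lowered.

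We settle both questions of \cite{N20}. Theorem \ref{main} gives the Bernstein--von Mises theorem for all $\alpha>2+d/2$ and all real $s>d/2$, with no compact set $K$. It covers the prior of \cite{N20} itself, series priors with unbounded coefficients, and ordinary Whittle--Mat\'ern priors. Theorem \ref{fail} shows that for the uniform prior the conclusion is false when $s<d/2$. The obstruction is a quadratic functional of $\nabla u$ hidden in every linear functional of $f$. A similar posterior bias is known for explicitly quadratic functionals \cite{CR15}.

The proofs in \cite{N20,MNP21} expand the likelihood around the truth. We study instead the \emph{score} evaluated at a posterior draw. Integration by parts shows that the score is tight and asymptotically Gaussian in the optimal spaces, and an exact differential identity recovers $f$ from it. Integration by parts against a smoothly localised posterior was recently used by Rosa \cite{R26} for real-valued functionals in direct models. For the uniform prior it produces boundary terms on the faces of the support. We bound their sum by a single divergence identity. This develops the device, used in \cite{N20}, of shrinking towards the truth in order to stay inside the support.

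\section{The inverse problem and its posterior distribution}

Let $\cO\subset\R^d$, $d\ge2$, be a bounded $C^\infty$-domain. Fix a real number $s>0$ and a positive function $g\in C^{s+2}(\bar\cO)$. For $f=e^\theta$ with $\theta\in C(\bar\cO)$, let $u_f$ solve
\[
S_fu:=\tfrac12\Delta u-fu=0\ \text{ on }\cO,\qquad u=g\ \text{ on }\partial\cO .
\]
The inverse of $S_f$ under zero boundary conditions is denoted by $V_f$. It is self-adjoint on $L^2=L^2(\cO)$. We observe
\[
Y=u_{f_0}+\eps\W ,
\]
where $\W$ is Gaussian white noise on $L^2$, $f_0=e^{\theta_0}$ is fixed and $\eps\to0$.

The following functions of $\theta$ are used throughout:
\[
\delta=\theta-\theta_0,\qquad u=u_f,\qquad v=u-u_0,\qquad \xi=v/\eps,\qquad a=fu .
\]
Here $u_0,a_0,S_0,V_0$ are the values of $u,a,S_f,V_f$ at $f_0$. The function $v$ vanishes on $\partial\cO$ and satisfies
\begin{equation}\label{basic}
S_fv=(f-f_0)u_0,\qquad S_0v=(f-f_0)u .
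\end{equation}
By the Cameron--Martin formula, a prior $\Pi$ for $\theta$ has posterior
\[
d\Pi(\theta|Y)\propto e^{-H(\theta)}d\Pi(\theta),\qquad H=\tfrac12\|\xi\|_{L^2}^2-\W(\xi).
\]
We write $\E$ for posterior expectation, and $P,E$ for probability and expectation over the noise. `With high probability' means with $P$-probability tending to one.

\section{Posterior consistency}

\subsection{Function spaces and wavelets}

For $t\in\R$ let $B^t_p$ be the space of restrictions to $\cO$ of elements of the Besov space $B^t_{pp}(\R^d)$. Thus $B_2^t$ is the Sobolev space $H^t$, and $B^t_\infty$ is the H\"older space $C^t$ for non-integer $t>0$. Let $C_c^\alpha(\cO)$ consist of the compactly supported elements of $C^\alpha(\cO)$. There are continuous embeddings
\begin{equation}\label{emb}
H^{-\alpha'}\subset B_1^{-\alpha}\subset (C_c^\alpha(\cO))^*,\qquad 0<\alpha'<\alpha .
\end{equation}
The standard facts (F1)--(F4) that we need are listed in the Appendix. Constants $c,C>0$, and those implicit in $\lesssim$ and $\simeq$, do not depend on $\eps$ and may change from line to line. The letter $s'$ denotes a non-integer in $(0,s)$, taken as close to $s$ as required.

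As in \cite{N20} we use the orthonormal wavelet basis $\{\Phi_k\}$ of $L^2(\cO)$ from \cite[Theorem 2.33]{T08}, of regularity $\mathsf m>s+d+2$. Indices are written $k=(l,r)$, where $l\ge-1$ is the level. The $\Phi_k\in C_c^{\mathsf m}(\cO)$ are supported in balls of radius $C2^{-l}$ that have bounded overlap within each level, and $\|\Phi_k\|_\infty\lesssim2^{ld/2}$. Each level has $O(2^{ld})$ elements. Outside a boundary strip of width $C2^{-l}$ they are the usual Daubechies wavelets, with vanishing moments.

Let $\cV_L$ be the span of the levels $l\le L$, and $P_L$ the orthogonal projection onto it. For $w=\sum_kw_k\Phi_k$ put
\[
|w|_{t,p}=\big\|\big(2^{l(t+d/2-d/p)}w_k\big)_k\big\|_{\ell^p}.
\]
The Cauchy--Schwarz inequality gives $|w|_{t,1}\lesssim|w|_{t',2}$ for $t<t'$.

\subsection{The priors}

Choose $J\in\mathbb N$ with $2^J\simeq\eps^{-2/(2s+4+d)}$, fix $b\ge0$, and set
\[
\sigma_l=2^{-l(s+d/2)}\max(l,1)^{-b},\qquad \cK=\{k:l\le J\},\qquad R=J2^{Jd/2}.
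\]
Note that $\eps\simeq2^{-J(s+2+d/2)}$ and $\eps R\simeq J2^{-J(s+2)}$. We consider three kinds of prior.
\begin{itemize}
\item[(U)] $\theta=\sum_{k\in\cK}\sigma_lX_k\Phi_k$, where the $X_k$ are i.i.d.\ uniform on $[-B,B]$. The choice $b=2$ gives the prior of \cite{N20}.
\item[(S)] The same series, where the $X_k$ are i.i.d.\ with a positive density $\pi$ such that $\log\pi$ is locally Lipschitz and $|(\log\pi)'(x)|\lesssim1+|x|$ a.e. Examples are the Gaussian, Laplace and Cauchy laws.
\item[(G)] $\theta$ is the restriction to $\bar\cO$ of the centred stationary Gaussian field with spectral density $(1+|x|^2)^{-s-d/2}$. This Whittle--Mat\'ern prior does not depend on $\eps$. In this case we set $b=0$.
\end{itemize}
In case (G) the paths lie in every $C^{s'}$, and the reproducing kernel Hilbert space $\cH$ equals $H^{s+d/2}$ with an equivalent norm \cite{VZ11}. Since $\cV_J\subset\cH$, we can write $\theta=\theta'+\theta''$, where $\theta'$ is standard Gaussian in $(\cV_J,\|\cdot\|_\cH)$ and independent of $\theta''$.

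\begin{condition}\label{cond}
In cases (U) and (S), $|\langle\theta_0,\Phi_k\rangle|\le B_0\sigma_l$ for all $k$ and some $B_0<\infty$, with $B_0<B$ in case (U). In case (G), $\theta_0\in C^s(\bar\cO)$.
\end{condition}

By (F1) and (F4) this implies $\theta_0\in C^{s'}$ and $u_0\in C^{s'+2}$.

\subsection{A contraction theorem}

\begin{theorem}\label{rates}
Assume Condition \ref{cond}, and $s>d/2$ in cases (S) and (G). For each $t\in[0,s)$ there are $C_0,c>0$ such that the set
\[
D=\big\{\theta:\ \|\xi\|_{L^2}\le C_0R,\ \ \|\theta-\theta_0\|_{H^t}\le C_0J2^{-J(s-t)}\big\}
\]
satisfies $\Pi(D^c|Y)\le e^{-cR^2}$ with high probability.
\end{theorem}

For $t=0$ this is the minimax rate $\eps^{2s/(2s+4+d)}$ found in \cite{N20}, up to a logarithm.

\section{The score and the limiting Gaussian measure}

Let $\partial_h$ denote differentiation with respect to $\theta$ in a direction $h\in\cV_L$. Differentiating $S_fu=0$ twice gives
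\[
\dot u_h:=\partial_hu=V_f[ah],\qquad \ddot u_h:=\partial_h^2u=V_f[ah^2+2fh\dot u_h].
\]
For $t>d/2$ the embedding $H^t\subset L^2$ is Hilbert--Schmidt, so $\W$ can be realised as a random element of $(H^t)^*$. We use this version, for which $H$ can be differentiated pathwise. The normalised (negative) score and its derivative are
\begin{equation}\label{score}
Z_h:=\eps\partial_hH=\langle\xi,\dot u_h\rangle-\W(\dot u_h),\qquad
T_h:=\eps\partial_hZ_h=\|\dot u_h\|_{L^2}^2+\eps\langle\xi,\ddot u_h\rangle-\eps\W(\ddot u_h).
\end{equation}
When $h=\Phi_k$ we use the subscript $k$.

Let $\cN$ be the law of the random distribution $u_0^{-1}S_0\W$, that is, of the process $\psi\mapsto\W(S_0[\psi/u_0])$. It is shown in \cite[Section 4]{N20} that its covariance is the information lower bound for estimating $f$. If $s>d/2$ and $\alpha>2+d/2$, then by (F2) it is a tight Gaussian measure on $H^{-\alpha}$, and hence on the other spaces in \eqref{emb}.

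\section{Bernstein--von Mises theorems in the optimal range}

Let $d_\X$ be the bounded Lipschitz distance between laws on a normed space $\X$, and let $\bar f=\E f$ be the posterior mean. In case (S) this mean may be infinite if $\pi$ lacks some exponential moment. For such $\pi$ we put $\bar f=\E\min(f,1/\eps)$ instead.

\begin{theorem}\label{main}
Let $\Pi$ be one of the priors (U), (S), (G), assume Condition \ref{cond}, and let
\[
s>d/2,\qquad \alpha>2+d/2 .
\]
Let $\X$ be $(C^\alpha_c(\cO))^*$ or $B_1^{-\alpha}$. In cases (S) and (G) one may also take $\X=H^{-\alpha}$. Then, as $\eps\to0$,
\[
d_\X\big(\mathcal L(\eps^{-1}(f-\bar f)\,|\,Y),\ \cN\big)\to0\quad\text{in $P$-probability},
\]
and $\eps^{-1}(\bar f-f_0)$ converges in law to $\cN$ in $\X$.
\end{theorem}

Restricting the test functions to a compact set $K$ gives the same statement in $(C_K^\alpha(\cO))^*$. The range of $\alpha$ cannot be enlarged, because for smooth $f_0$ the limit is not tight when $\alpha\le2+d/2$ \cite[Sections 4.3 and 6.1]{N20}. The next theorem concerns the range of $s$.

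\begin{theorem}\label{fail}
Let $\Pi$ be the prior (U) with $0<s<d/2$. Let $g$ be smooth and let $\theta_0\in C_c^\infty(\cO)$ satisfy Condition \ref{cond}; for instance $f_0\equiv1$. Let $\psi\in C_c^\infty(\cO)$ be non-negative and not identically zero, and let $0<\tau<(d-2s)/(2s+4+d)$. Then
\[
\Pi\big(\langle f-f_0,\psi\rangle\ge\eps^{1-\tau}\,\big|\,Y\big)\to1\quad\text{in $P$-probability},
\]
and $\langle\bar f-f_0,\psi\rangle\ge\eps^{1-\tau}$ with high probability.
\end{theorem}

So for $s<d/2$ the posterior mean does not attain the rate $\eps$, and equal-tailed credible intervals for $\langle f,\psi\rangle$ have coverage tending to zero.

\begin{remark}
We do not decide the case $s=d/2$, and we prove failure for $s<d/2$ only for the prior (U). As in \cite{N20}, the priors use the value of $s$; adaptation is not considered.
\end{remark}

\subsection{Consequences for credible sets}

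Fix $\lambda\in(0,1)$. Let $r_\eps$ be the posterior $(1-\lambda)$-quantile of $\|f-\bar f\|_\X$, and put $C_\eps=\{f:\|f-\bar f\|_\X\le r_\eps\}$.

\begin{corollary}\label{cred}
In the setting of Theorem \ref{main}, $P(f_0\in C_\eps)\to1-\lambda$, and $r_\eps/\eps$ converges in probability to a positive constant. In case (U) with $\X=B_1^{-\alpha}$, the set $C_\eps\cap\{e^\theta:|\theta_k|\le B\sigma_l\text{ for all }k\}$ has the same credibility and coverage, and its $L^1(\cO)$-diameter is $O_P(\eps^{s'/(s'+\alpha)})$ for every $s'<s$.
\end{corollary}

As $\alpha\downarrow2+d/2$ and $s'\uparrow s$, this exponent approaches the minimax value $2s/(2s+4+d)$. The corresponding limit in \cite{N20} is $2(s-d)/(2s+4+d)$, on compact subsets of $\cO$.

\section{Proofs}

Throughout, $\mu=\min(s,1)/3$.

\subsection{Proof of Theorem \ref{rates}}

We follow the testing scheme of \cite{GGV00}. For small $s$ the exponential map behaves badly in $H^{-2}$, so $P_J\theta_0$ is not a good enough approximation of $\theta_0$. We match the wavelet coefficients of $f$ instead, as is done for exponential families in \cite{BS91}.

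\begin{lemma}\label{match}
(a) If $\|\delta\|_\infty\le1$ and $y=P_J(f-f_0)$, then
\[
\|v\|_{L^2}\lesssim\sum_{l\le J}2^{l(d/2-2)}\max_r|y_{lr}|+4^{-J}\|\delta\|_\infty .
\]
(b) There is $c>0$ with the following property for large $J$. If $\rho\in C(\bar\cO)$ and $y\in\cV_J$ satisfy $\|\rho\|_\infty+\|y\|_\infty\le c$, then $P_J(f_0e^{\rho+\zeta}-f_0)=y$ for some $\zeta\in\cV_J$ with
\[
\|\zeta\|_\infty\lesssim\|y\|_\infty+\|P_J\rho\|_\infty+(2^{-J\mu}+\|\rho\|_\infty)\|\rho\|_\infty .
\]
\end{lemma}

\begin{proof}
(a) Every $\varphi\in H^2\cap H_0^1$ satisfies
\[
\sum_r|\varphi_{lr}|\lesssim2^{l(d/2-2)}\|\varphi\|_{H^2}.
\]
For wavelets with vanishing moments this follows from local affine approximation and Cauchy--Schwarz. The remaining wavelets contribute at most $C2^{ld/2}$ times the $L^1$-norm of $\varphi$ on a boundary strip of width $C2^{-l}$. That norm is $O(4^{-l}\|\varphi\|_{H^2})$, since $\varphi$ vanishes on $\partial\cO$ and the traces of $\nabla\varphi$ on parallel surfaces are bounded in $L^2$.

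By \eqref{basic}, $\langle v,w\rangle=\langle f-f_0,\varphi\rangle$ with $\varphi=u_0V_fw$, and $\|\varphi\|_{H^2}\lesssim\|w\|_{L^2}$. Expand this in wavelets, and use $|(f-f_0)_k|\lesssim2^{-ld/2}\|\delta\|_\infty$ for $l>J$.

(b) The kernel of $P_J$ is $O(2^{Jd})$. It vanishes at distances larger than $C2^{-J}$ from the diagonal, because $I-P_J=\sum_{l>J,r}\Phi_k\otimes\Phi_k$. So $P_J$ is bounded on $L^\infty$, and its commutator with multiplication by $f_0$ has norm $O(2^{-J\mu})$ there. Put $Mh=P_J(f_0h)$ for $h\in\cV_J$. Then $P_Jf_0^{-1}M=I+O(2^{-J\mu})$ on $(\cV_J,\|\cdot\|_\infty)$, so $M^{-1}$ is uniformly bounded. The equation for $\zeta$ reads
\[
\zeta=M^{-1}\big(y-P_J[f_0\rho]-P_J[f_0(e^{\rho+\zeta}-1-\rho-\zeta)]\big).
\]
The right-hand side is a contraction of a small sup-norm ball into itself. Its fixed point satisfies $\|\zeta\|_\infty\lesssim\|y\|_\infty+\|P_J[f_0\rho]\|_\infty+\|\rho\|_\infty^2$, and the commutator bound finishes the proof.
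\end{proof}

\begin{lemma}\label{evid}
With high probability, $\int e^{-H}d\Pi\ge\exp(-C2^{Jd})$ in cases (U) and (S), and $\int e^{-H}d\Pi\ge\exp(-CJ2^{Jd})$ in case (G).
\end{lemma}

\begin{proof}
Let $\Gamma=\{\|\xi\|_{L^2}\le C2^{Jd/2}\}$, and let $\bar\xi$ be the prior average of $\xi$ over $\Gamma$. By Jensen's inequality, $\int e^{-H}d\Pi\ge\Pi(\Gamma)\exp(-C2^{Jd}+\W(\bar\xi))$. Since $\W(\bar\xi)=O_P(2^{Jd/2})$, it suffices to bound $\Pi(\Gamma)$ from below.

\emph{Cases (U) and (S).} Put $\rho=P_J\theta_0-\theta_0$, so that $P_J\rho=0$ and $\|\rho\|_\infty\lesssim2^{Jd/2}\sigma_J$. For a small $c_1>0$ let
\begin{align*}
\mathcal Y&=\{y\in\cV_J:\ |y_k|\le c_14^{l-J}\sigma_J\text{ for all }k\in\cK\},\\
\Gamma'&=\{\theta\in\cV_J:\ \|\theta-P_J\theta_0\|_\infty\le Cc_12^{Jd/2}\sigma_J,\ \ P_J(e^\theta-f_0)\in\mathcal Y\}.
\end{align*}
Lemma \ref{match}(a) gives $\Gamma'\subset\Gamma$. By Lemma \ref{match}(b), the map $\theta\mapsto P_J(e^\theta-f_0)$ takes $\Gamma'$ onto $\mathcal Y$ for large $J$. It is $C$-Lipschitz in $L^2$ on $\Gamma'$, so $\operatorname{vol}\Gamma'\ge C^{-|\cK|}\operatorname{vol}\mathcal Y$. On $\Gamma'$ we have $|\delta_k|\lesssim c_1\sigma_l$ for $k\in\cK$, so for small $c_1$ the prior density there is at least $\prod_{k\in\cK}(c/\sigma_l)$. Hence
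\[
\Pi(\Gamma)\ge\prod_{k\in\cK}\frac{c\,4^{l-J}\sigma_J}{\sigma_l}\ge\exp\Big(-C\sum_{l\le J}2^{ld}(1+J-l)\Big)\ge\exp(-C2^{Jd}).
\]

\emph{Case (G).} We have $-\log\Pi(\|\theta\|_\infty\le x)\lesssim x^{-d/s}$ for small $x$ \cite[Lemma 3]{VZ11}. Smoothing $\theta_0$ at scale $2^{-J}$ changes it by $O(2^{-Js})$ in sup-norm and gives an element of $\cH$ of norm $O(2^{Jd/2})$. The Cameron--Martin theorem and a $\chi^2$ tail bound now show that
\[
\Gamma''=\{\|\delta\|_\infty\le C2^{-Js},\ \|\theta'\|_\cH^2\le J2^{Jd}\}
\]
has prior mass at least $\exp(-C2^{Jd})$.

For $\theta\in\Gamma''$ apply Lemma \ref{match}(b) with $\rho=\delta$ and $y=0$. The resulting $\zeta$ has $\|\zeta\|_\infty\lesssim2^{-Js}$, and so $\|\zeta\|_\cH\lesssim2^{Jd/2}$ by (F1). By Lemma \ref{match}(a) and the local Lipschitz continuity of $\theta\mapsto u$, we have $\theta+\zeta+h\in\Gamma$ for all $h\in\cV_J$ with $\|h\|_\cH\le\eps$. A ball of radius $\eps$ in dimension $O(2^{Jd})$, whose centre has squared norm $O(J2^{Jd})$, has standard Gaussian measure at least $\exp(-CJ2^{Jd})$. Thus $\Pi(\Gamma|\theta'')\ge\exp(-CJ2^{Jd})$ whenever $\Pi(\Gamma''|\theta'')>0$. Integrating over $\theta''$ gives the claim.
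\end{proof}

For a large constant $A$, let $\mathcal I$ be the set of $\theta$ that satisfy the inverse inequalities
\begin{equation}\label{inverse}
\|\delta\|_{C^\mu}\le A2^{J\mu}(1+\|\delta\|_\infty),\qquad
\|\delta\|_{H^j}\le A2^{Jj}\big(\|\delta\|_{L^2}+J2^{-Js}\big),\quad j\in\{\mu,t\}.
\end{equation}
For the series priors $\Pi(\mathcal I)=1$, by (F1) and Condition \ref{cond}.

In case (G) we claim that $\Pi(\mathcal I^c)\le e^{-cR^2}$. Take $s'>d/2$. By Fernique's theorem, $\|\delta\|_{C^{s'}}\le R\le2^{Js'}$ outside a set of mass $e^{-cR^2}$, and interpolation gives the first inequality. For the second, let $\mathcal M$ be the set of sums $w_1+w_2$ with
\[
\|w_1\|_{H^{s+d/2}}\le C2^{Jd/2},\qquad\|w_2\|_{H^j}\le C2^{-J(s-j)},\quad j\in\{0,\mu,t\}.
\]
Smoothing shows that $\theta_0\in\mathcal M$. Splitting the spectral representation of $\theta$ at frequency $2^J$ and using Markov's inequality gives $\Pi(\mathcal M)\ge1/2$. By Borell's isoperimetric inequality \cite[Section 2.6]{GN16}, $\theta$ lies within $\cH$-distance $R$ of $\mathcal M$ outside a set of mass $e^{-R^2/2}$. Then $\delta$ has a decomposition of the same kind with $\|w_1\|_{H^{s+d/2}}\lesssim R$. Interpolation gives $\|w_1\|_{H^j}\lesssim2^{Jj}(\|w_1\|_{L^2}+2^{-J(s+d/2)}R)$, which proves the claim.

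The next lemma is the reason why no bound on $\theta$ has to be built into the prior.

\begin{lemma}\label{stab}
There is a subspace $\cE\subset L^2$ of dimension $O(J2^{Jd})$, with orthogonal projection $P_\cE$, such that $\mathcal I\cap\{\|P_\cE\xi\|_{L^2}\le R\}\subset D$ up to a $\Pi$-null set, for large $C_0$ and $J$.
\end{lemma}

\begin{proof}
Suppose that $\theta\in\mathcal I$ and $\|\delta\|_\infty>1$. By \eqref{inverse}, $\delta$ has constant sign and $|\delta|\ge1/2$ within distance $c2^{-J}$ of a point where $|\delta|$ is maximal. Fix $O(2^{Jd})$ bump functions $0\le\varphi_i\in C_c^\infty(\cO)$ with
\[
\textstyle\int\varphi_i=1,\qquad\|\varphi_i\|_{H^2}\lesssim2^{J(2+d/2)},
\]
such that every ball of radius $c2^{-J}$ centred in $\bar\cO$ contains the support of one of them. Let $\cE$ be spanned by the $\varphi_i$, the $S_0\varphi_i$, and the first $J2^{Jd}$ Dirichlet eigenfunctions of $\Delta$.

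Now let $\theta\in\mathcal I$ and $\|P_\cE\xi\|_{L^2}\le R$. If $s>d/2$, then $\eps R2^{J(2+d/2)}\to0$. By \eqref{basic}, uniformly in $i$,
\[
\int(f-f_0)u\varphi_i=\langle v,S_0\varphi_i\rangle=o(1),\qquad\int u\varphi_i=\int u_0\varphi_i+o(1)\ge c .
\]
As $u\ge0$, this rules out $\|\delta\|_\infty>1$. In case (U), $\delta$ is bounded for every $s>0$. So $\|\delta\|_\infty\lesssim1$ in all cases.

Put $x=\|\delta\|_{L^2}$. From \eqref{basic}, (F2) and (F4) we get $\|v\|_{H^2}\simeq x$ and $\|v\|_{H^{2+\mu}}\lesssim\|\delta\|_{H^\mu}$. By Weyl's law,
\[
\|v\|_{L^2}\le\eps R+CJ^{-2/d}4^{-J}x .
\]
For any $K\ge1$, interpolation and \eqref{inverse} therefore give
\[
x\lesssim(K2^J)^2\|v\|_{L^2}+(K2^J)^{-\mu}\|v\|_{H^{2+\mu}}\lesssim K^2J2^{-Js}+(K^2J^{-2/d}+K^{-\mu})x .
\]
Taking $K$ and then $J$ large yields $x\lesssim J2^{-Js}$. Hence $\|v\|_{L^2}\lesssim\eps R$, and \eqref{inverse} bounds $\|\delta\|_{H^t}$.
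\end{proof}

To finish, let $\Omega=\{\|P_\cE\W\|_{L^2}\le R/2\}$, which has high probability since $\dim\cE=o(R^2)$. If $\|P_\cE\xi\|_{L^2}>R$, then
\[
E[e^{-H(\theta)}1_\Omega]=P\big(\|P_\cE(\W+\xi)\|_{L^2}\le R/2\big)\le e^{-R^2/8}.
\]
Moreover $Ee^{-H(\theta)}=1$ for every $\theta$. Let $G=G_\eps\ge0$ be a function of $\theta$ alone with $\int G^2d\Pi\le\eps^{-C}$. Lemma \ref{stab} and Cauchy--Schwarz give $E[1_\Omega\int_{D^c}Ge^{-H}d\Pi]\le e^{-cR^2}$. By Markov's inequality and Lemma \ref{evid},
\begin{equation}\label{tail}
\E[G1_{D^c}]\le e^{-cR^2}\quad\text{with high probability.}
\end{equation}
The choice $G=1$ proves Theorem \ref{rates}. \qed

\medskip
In case (G) the set $\{\|\theta'\|_\cH>R\}$ has prior mass at most $e^{-cR^2}$, so the same argument gives
\begin{equation}\label{rkhs}
\E\|\theta'\|_\cH^2\lesssim R^2\quad\text{with high probability.}
\end{equation}

\subsection{Integration by parts}

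Let $F$ be a bounded function of $\theta$ that is Lipschitz and compactly supported along $\cV_J$. For $k\in\cK$, integration by parts in the direction $\Phi_k$ gives
\begin{equation}\label{ibp}
\E[FZ_k]=\eps\,\E[\partial_kF]-\eps\int F\,d\nu_k .
\end{equation}
In case (G) we integrate with $\theta''$ held fixed. The signed measure $\nu_k$ is as follows.
\begin{itemize}
\item In cases (S) and (G), $d\nu_k=\varrho_k\,d\Pi(\cdot|Y)$, with $\varrho_k=-\sigma_l^{-1}(\log\pi)'(\theta_k/\sigma_l)$ and $\varrho_k=\langle\theta',\Phi_k\rangle_\cH$ respectively.
\item In case (U), $\nu_k=\nu_k^+-\nu_k^-$, where $\nu_k^\pm$ is the posterior density times surface measure on the face $\{\theta_k=\pm B\sigma_l\}$ of the support. Here $F$ need not vanish on the faces.
\end{itemize}

To control the faces we use the function
\begin{equation}\label{omega}
\omega=\frac{S_fv}{a}=\frac{u_0}{u}(1-e^{-\delta}).
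\end{equation}
It satisfies $V_f[a\omega]=v$, so moving $\theta$ in the direction $-\omega$ moves $u$ straight towards $u_0$. The next lemma says that $P_J\omega$ points out of the support on every face.

\begin{lemma}\label{outward}
In case (U), for any $s>0$, the following hold uniformly on $\{\|\xi\|_{L^2}\le3C_0R\}$ for large $J$.
\begin{enumerate}
\item $|\omega|_{s',\infty}\lesssim1$, and $|\partial_k\omega_k|\lesssim1$ for $k\in\cK$.
\item If $k\in\cK$ and $\theta_k=\pm B\sigma_l$, then $\pm\omega_k\ge(B-B_0)\sigma_l/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (F1), the extension of $\delta$ by zero is bounded in $C^{s'}(\R^d)$. By (F4), $v$ is bounded in $C^{s'+2}$. Interpolating between $L^2$ and $C^{2+\mu}$ gives $\|\delta\|_\infty\lesssim\|v\|_{C^2}\lesssim2^{-c_0J}$, where $c_0>0$ does not depend on $s'$.

Write $\omega-\delta=w\delta$ with $w=(u_0/u)(1-e^{-\delta})/\delta-1$. Then $\|w\|_{C^{s'}}\lesssim1$ and $\|w\|_\infty\lesssim2^{-c_0J}$, and Stein's extension of $w$ to $\R^d$ obeys the same bounds. By (F2), the extension of $w\delta$ by zero has $C^{s'}(\R^d)$-norm $O(2^{-c_0J})$. Thus
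\[
|\omega_k-\delta_k|\lesssim2^{-c_0J}2^{-l(s'+d/2)}\quad\text{for all }k .
\]
This bounds $|\omega|_{s',\infty}$. If $s-s'<c_0$, the right-hand side is $o(\sigma_l)$ uniformly in $k\in\cK$, which proves (2). Finally, $\partial_k\omega=(u_0/u)e^{-\delta}\Phi_k-\omega\dot u_k/u$ is bounded in $L^2$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Put $p=1$ in case (U), and $p=2$ in cases (S) and (G). By \eqref{emb}, and since the range of $\alpha$ is open, it suffices to treat $\X=B_p^{-\alpha}$. Choose $\kappa\in(0,1/8)$ with $d/2+3\kappa<\min(s,\alpha-2)$, and set
\[
\beta=d/2+2\kappa,\qquad\gamma=2-\beta .
\]
The numbers $\gamma$ and $\gamma\pm\kappa$ lie in $(-\beta,1)$ and are not multiples of $1/2$. We always take $s'>\beta+\kappa$.

\medskip
\textbf{Step I: Localisation.}

Fix $M_0<\infty$. We work on the event where $\|\W\|_{(H^{\beta-\kappa})^*}\le M_0$, the conclusion of Theorem \ref{rates} holds with $t=\beta$, and \eqref{rkhs} holds in case (G). All estimates below are uniform on this event. Its limiting probability tends to one as $M_0\to\infty$.

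Take a smooth $\chi_0:[0,\infty)\to[0,1]$ equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$, and define
\[
\chi(\theta)=\chi_0\Big(\frac{\|\xi\|_{L^2}}{C_0R}\Big)\,\chi_0\Big(\frac{\|\delta\|_{H^\beta}}{C_0J2^{-J(s-\beta)}}\Big).
\]
The derivatives $\partial_k\chi$ vanish on $D$. They, and all quantities multiplying them below, are bounded by powers of $1/\eps$. So terms containing $\partial_k\chi$ are $O(e^{-cR^2})$, also after summation over $\cK$, and we omit them from the displays.

On $\supp\chi$ we have $\delta\to0$ in $H^\beta$ uniformly. In case (U), interpolation gives $\delta\to0$ in $C^{s'}$ as well. By \eqref{basic}, (F2) and (F4) this has two consequences. First,
\begin{equation}\label{vrate}
\|v\|_{H^t}\lesssim J2^{-J(s+2-t)},\qquad0\le t\le\beta+2 .
\end{equation}
Second, for $|t|\le\beta$ the operators of multiplication by $f$, $a$ and $1/a$ on $H^t$ and on $B^t_p$ are bounded, and converge uniformly in operator norm to their values at $\theta_0$.

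\medskip
\textbf{Step II: Deterministic estimates for the score.}

Define
\[
q=V_f\xi,\qquad Q=\|q\|_{B_p^\gamma},\qquad n=\sum_k\W(\dot u_k)\Phi_k,\qquad Z=\sum_kZ_k\Phi_k ,
\]
where the sums run over all levels. By \eqref{score} and the self-adjointness of $V_f$, we have $Z=aq-n$. On $\supp\chi$, $q$ and $aq$ lie in $H_0^1$, and $Q\lesssim\|q\|_{H^2}\lesssim R$.

\begin{lemma}\label{det}
There is $c>0$ such that the following hold uniformly on $\supp\chi$ for large $J$:
\begin{align}
&|n|_{\gamma+\kappa,2}\lesssim1,\label{noise}\\
&|(I-P_J)(aq)|_{\gamma,p}\lesssim2^{-cJ}(1+Q),\label{high}\\
&Q\lesssim1+|P_JZ|_{\gamma,p},\qquad|Z|_{\gamma,p}\lesssim1+Q,\label{QZ}\\
&\sum_{k\in\cK}4^{l(\gamma+\kappa)}|T_k|\lesssim1+2^{-cJ}Q .\label{hess}
\end{align}
\end{lemma}

\begin{proof}
By (F1), (F4) and Step I,
\begin{equation}\label{smoothing}
\|\dot u_h\|_{H^{\beta-\kappa}}\lesssim\|h\|_{H^{-\gamma-\kappa}}\lesssim|h|_{-\gamma-\kappa,2}.
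\end{equation}
This gives \eqref{noise} by duality.

Put $\vartheta=\kappa/\beta$, so that $\gamma+\kappa=(1-\vartheta)\gamma+2\vartheta$. By (F1) and (F3),
\[
|(I-P_J)(aq)|_{\gamma,p}\le2^{-J\kappa}|aq|_{\gamma+\kappa,p}\lesssim2^{-J\kappa}\|q\|_{B_p^{\gamma+\kappa}}\lesssim Q^{1-\vartheta}(2^{-J\beta}R)^\vartheta .
\]
Since $2^{-J\beta}R=J2^{-2\kappa J}$, this proves \eqref{high}. We also have $Q\simeq|aq|_{\gamma,p}$, so \eqref{QZ} follows from \eqref{noise} and \eqref{high}.

For \eqref{hess} we treat the three terms of $T_k$ in \eqref{score}. The embedding $H^{\beta-\kappa}\subset L^2$ is Hilbert--Schmidt, so \eqref{smoothing} gives $\sum_k4^{l(\gamma+\kappa)}\|\dot u_k\|_{L^2}^2\lesssim1$.

Next write $\ddot u_k=V_fw^k$ with $w^k=a\Phi_k^2+2f\Phi_k\dot u_k$. Since $\|\dot u_k\|_\infty\lesssim2^{ld/2}$, we have $\sum_r|w^{lr}|\lesssim2^{ld}$ pointwise. As $2(\gamma+\kappa)+d<4$,
\[
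\eps\sum_{k\in\cK}4^{l(\gamma+\kappa)}|\langle\xi,\ddot u_k\rangle|=\eps\sum_{k\in\cK}4^{l(\gamma+\kappa)}|\langle q,w^k\rangle|\lesssim\eps2^{4J}\|q\|_{L^1}.
\]
If $d\le3$, then $\gamma>0$ and $\|q\|_{L^1}\lesssim Q$. If $d\ge4$, we use $\|q\|_{L^1}\lesssim R$. In both cases the result is at most a constant times $J\eps2^{J(d+2)}(1+Q)$, and
\[
\eps2^{J(d+2)}\simeq2^{-J(s-d/2)}.
\]

It remains to bound $\eps\sum_{k\in\cK}4^{l(\gamma+\kappa)}|\W(\ddot u_k)|$. If $d\le3$, then $\beta<2$, so
\[
\sum_r|\W(\ddot u_{lr})|\lesssim\max_\pm\Big\|\sum_r\pm w^{lr}\Big\|_{L^2}\lesssim2^{ld},
\]
and the total is $O(\eps2^{4J})$. If $d\ge4$, put $t=-\gamma-\kappa=d/2-2+\kappa>0$. Both $\Phi_k$ and $\dot u_k$ have $H^t$-norm $O(2^{lt})$, so (F2) gives $|\W(\ddot u_k)|\lesssim\|w^k\|_{H^t}\lesssim2^{l(t+d/2)}$. The total is then at most $C\eps\sum_{l\le J}2^{l(3d/2-t)}$. In both cases it is $O(\eps2^{J(d+2)})$.
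\end{proof}

In the next two steps we prove that
\begin{equation}\label{goal}
\E[\chi^2Q]\lesssim1,\qquad\text{and}\qquad\eps m_k\to0\ \text{ for each fixed $k$, where }\ m_k=\int\chi^2\,d|\nu_k| .
\end{equation}

\medskip
\textbf{Step III: Tightness for the priors (S) and (G).}

In case (S), on $\supp\chi$,
\[
\sum_{k\in\cK}\sigma_l^2\varrho_k^2\lesssim2^{Jd}+\sigma_J^{-2}\|\delta\|_{L^2}^2\lesssim J^C2^{Jd},
\]
because $\|\delta\|_{L^2}\lesssim\|v\|_{H^2}\lesssim J2^{-Js}$. In case (G), (F1) gives $\|\sum_kx_k\sigma_l\Phi_k\|_\cH\lesssim\|x\|_{\ell^2}$. By duality the same sum is $O(\|\theta'\|_\cH^2)$, and \eqref{rkhs} applies. In either case
\begin{equation}\label{priorscore}
\eps^2\sum_{k\in\cK}4^{l\gamma}\E[\chi^2\varrho_k^2]\lesssim J^C\eps^24^{J(\gamma+s+d/2)}2^{Jd}\simeq J^C2^{-4\kappa J}.
\end{equation}
This gives the second part of \eqref{goal}.

Take $F=\chi^2Z_k$ in \eqref{ibp}. Using $\eps|Z_k\varrho_k|\le(Z_k^2+\eps^2\varrho_k^2)/2$, we get
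\[
\E[\chi^2Z_k^2]\le2\,\E[\chi^2|T_k|]+\eps^2\E[\chi^2\varrho_k^2].
\]
Multiply by $4^{l\gamma}$ and sum over $\cK$. By \eqref{QZ}, \eqref{hess} and \eqref{priorscore}, $\E[\chi^2Q^2]\lesssim1+\E[\chi^2Q]$. This proves the first part of \eqref{goal}.

\medskip
\textbf{Step IV: Tightness for the prior (U).}

We first bound the mass on the faces. Apply \eqref{ibp} to $F=\chi^2\omega_k$ and sum over $k\in\cK$. By Lemma \ref{outward},
\begin{equation}\label{div}
c\,\eps\sum_{k\in\cK}\sigma_lm_k\le C\eps2^{Jd}-\E\Big[\chi^2\sum_{k\in\cK}\omega_kZ_k\Big].
\end{equation}
By \eqref{omega}, $\langle aq,\omega\rangle=\langle V_f\xi,S_fv\rangle=\eps\|\xi\|_{L^2}^2\ge0$. Therefore
\[
-\sum_{k\in\cK}\omega_kZ_k\le\langle(I-P_J)(aq),\omega\rangle+\sum_{k\in\cK}n_k\omega_k .
\]
By \eqref{high} and Lemma \ref{outward}, the first term is $O(2^{-J(\gamma+s')}2^{-cJ}(1+Q))$, with $c$ independent of $s'$. By \eqref{noise}, the second is at most a constant times $|P_J\omega|_{-\gamma-\kappa,2}$, and
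\[
|P_J\omega|_{-\gamma-\kappa,2}\lesssim J2^{-J(s+\gamma+\kappa)}.
\]
Indeed, if $\gamma+\kappa<0$ the left-hand side is at most $2^{-J(\gamma+\kappa)}\|\omega\|_{L^2}$, and $\|\omega\|_{L^2}\lesssim\|v\|_{H^2}$. If $\gamma+\kappa>0$ it is at most $C\|S_fv/a\|_{H^{-\gamma-\kappa}}\lesssim\|v\|_{H^{2-\gamma-\kappa}}$. In both cases \eqref{vrate} applies.

For $l\le J$ we have $2^{l(\gamma-d/2)}\lesssim J^b2^{J(\gamma+s)}\sigma_l$. Also $\eps2^{J(d+\gamma+s)}\simeq2^{-2\kappa J}$. Taking $s'$ close to $s$, we deduce from \eqref{div} that, for some $c>0$,
\begin{equation}\label{faces}
\eps\sum_{k\in\cK}2^{l(\gamma-d/2)}m_k\lesssim2^{-cJ}\big(1+\E[\chi^2Q]\big).
\end{equation}

Next apply \eqref{ibp} to $F=\chi^2\max(-1,\min(1,Z_k/\lambda))$, where $\lambda>0$. This gives
\[
\E[\chi^2|Z_k|]\le\lambda+\lambda^{-1}\E[\chi^2|T_k|]+\eps m_k .
\]
Optimise in $\lambda$, multiply by $2^{l(\gamma-d/2)}$ and sum over $\cK$. Cauchy--Schwarz, \eqref{QZ}, \eqref{hess} and \eqref{faces} give
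\[
\E[\chi^2Q]\lesssim\big(1+\E[\chi^2Q]\big)^{1/2}+2^{-cJ}\big(1+\E[\chi^2Q]\big).
\]
So $\E[\chi^2Q]\lesssim1$, and then \eqref{faces} gives $\eps m_k\to0$. This proves \eqref{goal}.

\medskip
\textbf{Step V: Finite-dimensional distributions of the score.}

Fix $L$ and $h\in\cV_L$, and put $\tau_h=\|V_0[a_0h]\|_{L^2}$. On $\supp\chi$ we have $\|\ddot u_h\|_{H^\beta}\lesssim1$ and $\eps\|\xi\|_{L^2}\to0$. Hence $T_h=\tau_h^2+o(1)$ uniformly.

Let $\phi(x)=\E[\chi^2e^{ixZ_h}]$. Apply \eqref{ibp} to $F=\chi^2e^{ixZ_h}$, multiply by $h_k$ and sum over $k$. By \eqref{goal},
\[
\phi'(x)=i\,\E[FZ_h]=-x\tau_h^2\phi(x)+o(1),
\]
locally uniformly in $x$. Since $\phi(0)\to1$, it follows that $\phi(x)\to e^{-x^2\tau_h^2/2}$. The case $x=0$ also gives $\E[\chi^2Z_h]\to0$.

Thus the posterior law of $P_LZ$ converges to the law of $P_LZ^\infty$, where
\[
Z^\infty=\sum_k\W'(V_0[a_0\Phi_k])\Phi_k
\]
and $\W'$ is a white noise. By \eqref{smoothing} at $\theta_0$, the norm $|Z^\infty|_{\gamma,p}$ has finite mean.

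\medskip
\textbf{Step VI: From the score to the potential.}

We claim that $S_f[n/a]=\W$ as distributions on $\cO$. If $\W$ is replaced by some $w\in L^2$, then $n=aV_fw$ and the claim is clear. By \eqref{smoothing}, both sides depend continuously on $w\in(H^{\beta-\kappa})^*$, and $L^2$ is dense in that space. The claim follows, and hence $S_f[Z/a]=\xi-\W$.

Define
\[
\mathcal A_fw=u_0^{-1}S_fS_f[w/a],\qquad\tilde f=f_0+\eps u_0^{-1}S_0\W .
\]
By \eqref{basic}, $\eps^{-1}(f-f_0)=u_0^{-1}S_f\xi$. This gives the exact identity
\begin{equation}\label{exact}
\eps^{-1}(f-\tilde f)=\mathcal A_fZ-u_0^{-1}(f-f_0)\W .
\end{equation}
The claim applied at $\theta_0$ shows that $\mathcal A_{f_0}Z^\infty=u_0^{-1}S_0\W'$ has law $\cN$.

By Step I, the last term in \eqref{exact} tends to zero in $\X$ uniformly on $\supp\chi$. Likewise $\mathcal A_f\to\mathcal A_{f_0}$ uniformly as operators from $B_p^\gamma$ to $B_p^{\gamma-4}\subset\X$. Here we use that $f$ multiplies $B_p^{\gamma-2}=B_p^{-\beta}$, and that $u_0^{-1}\in C^{s'+2}$. Since $s'>\beta+\kappa$, the operator $\mathcal A_{f_0}$ is also bounded from $B_p^{\gamma-\kappa}$ to $B_p^{\gamma-\kappa-4}\subset\X$. With \eqref{QZ} and \eqref{goal} we obtain
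\begin{equation}\label{approx}
\E\big[\chi^2\|\eps^{-1}(f-\tilde f)-\mathcal A_{f_0}P_LZ\|_\X\big]\lesssim2^{-L\kappa}+o(1).
\end{equation}
In the same way, $\|\mathcal A_{f_0}(I-P_L)Z^\infty\|_\X$ has mean $O(2^{-L\kappa})$. Recall that $\E\chi^2\to1$. Letting $\eps\to0$ and then $L\to\infty$, Step V gives
\[
d_\X\big(\mathcal L(\eps^{-1}(f-\tilde f)\,|\,Y),\ \cN\big)\to0 .
\]

\medskip
\textbf{Step VII: The posterior mean.}

By \eqref{approx} and the limit $\E[\chi^2P_LZ]\to0$ from Step V, we have $\|\E[\chi^2(f-\tilde f)]\|_\X=o(\eps)$.

The prior moment $\int\|f\|_{L^2}^2d\Pi$ is bounded in cases (U) and (G). It is also bounded in case (S) if $\pi$ has all exponential moments, by convexity of the exponential and the bound $\sum_k\sigma_l|\Phi_k|\lesssim1$. In these cases \eqref{tail} with $G=1+\|f\|_{L^2}$ shows that $\E[(1-\chi^2)(f-\tilde f)]$ is exponentially small. In the remaining case, $\min(f,1/\eps)$ equals $f$ on $\supp\chi$, and we take $G=1/\eps$.

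Hence $\|\bar f-\tilde f\|_\X=o_P(\eps)$. Since $\eps^{-1}(\tilde f-f_0)$ has law $\cN$, both assertions of Theorem \ref{main} follow. \qed

\subsection{Proof of Theorem \ref{fail}}

We work on the event where the conclusions of Theorem \ref{rates} (with $t=0$) and Lemma \ref{evid} hold, and $\|\W\|_{(H^{(d+1)/2})^*}\le M_0$. Let $s'=s-\eta$ with $\eta>0$ small, and put
\[
\Lambda=2^{J(d/2-s)}\simeq\eps^{-(d-2s)/(2s+4+d)},\qquad z=\log(u/u_0),\qquad\varphi=S_0[\psi/u_0]\in C_c^\infty(\cO).
\]
From $2f=\Delta\log u+|\nabla\log u|^2$ we get
\begin{equation}\label{riccati}
f-f_0=\tfrac12\Delta z+\nabla\log u_0\cdot\nabla z+\tfrac12|\nabla z|^2=u_0^{-1}S_0[u_0z]+\tfrac12|\nabla z|^2 .
\end{equation}
Since $u_0z=v+O(v^2)$ on the support of $\Pi$, it follows that
\begin{equation}\label{split}
\eps^{-1}\langle f-f_0,\psi\rangle\ge\frac1{2\eps}\int\psi|\nabla z|^2-\Xi,\qquad\Xi=\langle\xi,\varphi\rangle_-+C\eps\|\xi\|_{L^2}^2 ,
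\end{equation}
where $x_-=\max(-x,0)$.

\medskip
\textbf{Step I: The linear term.}

We show that $\E\,\Xi\lesssim2^{-cJ}\Lambda$ for some $c>0$. As $\|\xi\|_{L^2}\lesssim1/\eps$, the set $D^c$ contributes a negligible amount. On $D$ the second term of $\Xi$ is $O(J^24^{-J}\Lambda)$.

For the first term put $\lambda=2^{2\eta J}$ and
\[
y=\frac{S_f[\lambda v-\varphi]}a=\lambda\omega-\frac{S_f\varphi}a,\qquad F=\chi_0\Big(\frac{\|\xi\|_{L^2}}{C_0R}\Big)\min\big(1,\langle\xi,\varphi\rangle_-\big).
\]
The function $S_f\varphi/a$ has fixed compact support and is bounded in $C^{s'}$. Its coefficients are therefore $o(\lambda\sigma_l)$, uniformly in $k\in\cK$. By Lemma \ref{outward}, on $\supp F$ we have $|y|_{s',\infty}\lesssim\lambda$ and $|\partial_ky_k|\lesssim\lambda$, and $\pm y_k\ge0$ on the face $\{\theta_k=\pm B\sigma_l\}$.

Let $w=V_f[aP_Jy]$, so that $\|w\|_{L^2}\lesssim\lambda$. Apply \eqref{ibp} to $Fy_k$ and sum over $\cK$. The boundary terms have a favourable sign, and $F$ is an $O(1)$-Lipschitz function of $\xi\in L^2$. Hence
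\begin{equation}\label{div2}
\E\big[F\big(\langle\xi,w\rangle-\W(w)\big)\big]\lesssim\lambda(1+\eps2^{Jd}).
\end{equation}

Now $w=\lambda v-\varphi-V_f[a(I-P_J)y]$. By (F1), (F2) and (F4), the last term has $L^2$-norm at most $C|(I-P_J)y|_{-\mu,2}\lesssim\lambda2^{-J(s'+\mu)}$. Since $\langle\xi,v\rangle\ge0$,
\[
\langle\xi,w\rangle\ge-\langle\xi,\varphi\rangle-C\lambda R2^{-J(s'+\mu)} .
\]

To bound $\W(w)$, let $t=\max(s',d/2-5/4)$ and $K=2^{J(t-s')}$. The functions $\theta$ and $P_Jy/\lambda$ are bounded in sup-norm, and have $C^t$-norm $O(K)$ by (F1). By (F2) and (F4) the same holds for $f$, $u$ and $aP_Jy/\lambda$. Another application of (F4) gives $|\W(w)|\lesssim\|w\|_{C^{t+2}}\lesssim\lambda K$.

Inserting these bounds into \eqref{div2}, we find
\[
\E\langle\xi,\varphi\rangle_-\lesssim\lambda\big(1+\eps2^{Jd}+R2^{-J(s'+\mu)}+K\big)\lesssim2^{3\eta J}\big(1+J2^{-J\mu}\Lambda\big).
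\]
As $s<d/2$, this is $O(2^{-cJ}\Lambda)$ for small $\eta$.

\medskip
\textbf{Step II: The quadratic term.}

Let $\eta>0$ be arbitrarily small again, and let $\mathcal U\subset\cO$ be a ball on which $\psi$ is bounded away from zero. There are $N\simeq2^{Jd}$ wavelets of level $J$ supported in $\mathcal U$. If $\|\delta\|_{L^2(\mathcal U)}\le2^{-J(s+\eta)}$, then by Bessel's inequality the corresponding coefficients of $\theta$ lie in a fixed Euclidean ball of that radius. This event has prior probability at most
\[
\Big(\frac{C2^{-J(s+\eta)}}{\sqrt N\,\sigma_J}\Big)^N\le\big(CJ^b2^{-\eta J}\big)^N\le\exp(-c\eta J2^{Jd}).
\]
By Lemma \ref{evid} and $Ee^{-H}=1$, its posterior probability tends to zero in probability.

The function $z$ is bounded in $H^{s'+2}$ and in $C^1$. So \eqref{riccati} and interpolation on $\mathcal U$ give
\[
\|\delta\|_{L^2(\mathcal U)}\lesssim\|\nabla z\|_{H^1(\mathcal U)}\lesssim\|\nabla z\|_{L^2(\mathcal U)}^{s'/(1+s')}.
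\]
We have $(s+\eta)(1+s')/s'\to s+1$ as $\eta\to0$, and $2^{-2J(s+1)}\simeq\eps\Lambda$. Hence, for every $\eta'>0$,
\[
\Pi\Big(\frac1{2\eps}\int\psi|\nabla z|^2\ge2^{-\eta'J}\Lambda\,\Big|\,Y\Big)\to1\quad\text{in probability}.
\]
Choose $\eta'$ smaller than the constant $c$ of Step I, and so small that $\eps^\tau2^{-\eta'J}\Lambda\to\infty$. The first assertion of the theorem follows from \eqref{split} and Markov's inequality. The second follows by taking posterior expectations in \eqref{split}, since the quadratic term is non-negative. \qed

\subsection{Proof of Corollary \ref{cred}}

We argue as in \cite{CN13,N20}. The distribution function of the norm under a non-zero tight centred Gaussian law is continuous and strictly increasing on $[0,\infty)$. By the first assertion of Theorem \ref{main}, $r_\eps/\eps$ converges in probability to its $(1-\lambda)$-quantile. The second assertion then gives the coverage.

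The set $\{e^\theta:|\theta_k|\le B\sigma_l\text{ for all }k\}$ contains $f_0$, has full posterior mass, and is bounded in $H^{s'}$. The diameter bound follows from the inequality $\|w\|_{L^1}\lesssim\|w\|_{B_1^{-\alpha}}^{s'/(s'+\alpha)}\|w\|_{H^{s'}}^{\alpha/(s'+\alpha)}$, which is a consequence of (F3). \qed

\section{Appendix}

\subsection{Function spaces}

The following facts can be found in \cite[Chapters 3 and 4]{T08}, \cite[Chapters 2 and 3]{T83} and \cite[Chapters 4 and 5]{RS96}. Let $p\in\{1,2,\infty\}$.

\smallskip\noindent
\textbf{(F1) Wavelet norms.} Let $0<|t|<\mathsf m$. If $t<0$, then $|w|_{t,p}\simeq\|w\|_{B_p^t}$. If $t>0$, then $|w|_{t,p}$ is equivalent to the $B_{pp}^t(\R^d)$-norm of the extension of $w$ by zero. In particular $\|w\|_{B_p^t}\lesssim|w|_{t,p}$ always. The two norms are equivalent on $H_0^1$ if $p\in\{1,2\}$, $t<1$ and $t\ne1/2$.

\smallskip\noindent
\textbf{(F2) Products.} We have
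\begin{align*}
\|w_1w_2\|_{B_p^t}&\lesssim\|w_1\|_{C^{t'}}\|w_2\|_{B_p^t},&&|t|<t',\\
\|w_1w_2\|_{H^t}&\lesssim\|w_1\|_{H^{t'}}\|w_2\|_{H^t},&&|t|\le t',\ t'>d/2,\\
\|w_1w_2\|_{B_p^t}&\lesssim\|w_1\|_\infty\|w_2\|_{B_p^t}+\|w_1\|_{B_p^t}\|w_2\|_\infty,&&t>0 .
\end{align*}
If $t>0$ and $F$ is smooth with $F(0)=0$, then $\|F(w)\|_{B_p^t}\le C(F,\|w\|_\infty)\|w\|_{B_p^t}$. The same inequalities hold on $\R^d$.

\smallskip\noindent
\textbf{(F3) Interpolation.} If $t_0<t_1$, $0<\vartheta<1$ and $t=(1-\vartheta)t_0+\vartheta t_1$, then
\[
\|w\|_{B_p^t}\lesssim\|w\|_{B_p^{t_0}}^{1-\vartheta}\|w\|_{B_p^{t_1}}^\vartheta .
\]
On the right-hand side one may replace $B_1^{t_1}$ by $H^{t_1}$, and $B_\infty^0$ by $L^\infty$.

\subsection{Schr\"odinger operators}

\noindent\textbf{(F4)} The following hold uniformly over continuous $f$ with $0\le f\le C$.
\begin{itemize}
\item $u_f\ge c>0$, $\|u_f\|_{C^1}\lesssim1$, and $V_f$ is bounded on $L^\infty$.
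\item $V_f:H^t\to H^{t+2}\cap H_0^1$ is bounded for $-1\le t\le0$. The same holds for $t>0$ if multiplication by $f$ is uniformly bounded on $H^t$.
\item For non-integer $t>0$,
\[
\|w\|_{C^{t+2}}\lesssim\|S_fw\|_{C^t}+(1+\|f\|_{C^t})\|w\|_\infty+\|w\|_{C^{t+2}(\partial\cO)} .
\]
\end{itemize}
The lower bound on $u_f$ follows from the Feynman--Kac formula \cite[Section 2]{N20}. The sup-norm bounds follow from the maximum principle, and the case $t=-1$ from the Lax--Milgram lemma. The other bounds follow by applying the $W^{2,p}$, Sobolev and Schauder estimates for the Dirichlet Laplacian \cite{GT98,T83} to $\Delta w/2=S_fw+fw$. In the Sobolev case one iterates. In the Schauder case one uses (F2) and absorbs $\|w\|_{C^t}$ by (F3).

\end{document}
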